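\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Gcd}{Gcd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spli}{spli}
\DeclareMathOperator{\silp}{silp}
\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Periodic cohomology and Gorenstein dimensions of groups]{Periodic cohomology and Gorenstein dimensions of groups, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

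\begin{abstract}
We use $\Z G$-modules that are cotorsion as abelian groups to pass from the prime fields to $\Z$, and we study two conjectures in group cohomology. The first, due to Talelli, predicts that cohomology which is periodic after some steps is periodic by way of a cup product. Using derived symmetric powers, we prove this for all groups over every field of positive characteristic. The integral conjecture follows for groups of finite rational cohomological dimension, and in general only a rational obstruction remains. The second, due to Dembegioti and Talelli, is the formula $\spli \Z G=\Gcd G+1$. We show that it is false, even for a finitely presented torsion-free group.
\end{abstract}

\maketitle

\section{Introduction}\label{section-intro}

Let $G$ be a group and let $R$ be $\Z$ or a field. Following Talelli~\cite{talelli-80}, $G$ has \emph{period $q\geq1$ after $s$ steps} over $R$ if the functors $H^i(G,-)$ and $H^{i+q}(G,-)$ on $RG$-modules are naturally isomorphic for all $i>s$. We say that the periodicity \emph{comes from a cup product} if there is a class $u\in H^m(G,R)$, with $m\geq1$, for which
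$$u\cup-\colon H^i(G,-)\longrightarrow H^{i+m}(G,-)$$
is an isomorphism for all $i>s$. For finite groups this is automatic.

Mislin and Talelli~\cite{mislin-talelli} conjectured that periodicity after some steps over $\Z$ characterizes the groups acting freely on a finite dimensional complex homotopy equivalent to a sphere. Adem and Smith~\cite{adem-smith} constructed such an action whenever the periodicity comes from a cup product. What remains is Talelli's conjecture that it always does. She showed in~\cite{talelli-05} that this is a question of Gorenstein homological algebra. Periodicity provides an acyclic complex of projectives, and the issue is whether that complex is totally acyclic. The conjecture is known for groups in Kropholler's hierarchy; see~\cite{mislin-talelli,talelli-05}, and see~\cite{emmanouil-talelli} for recent work on larger hierarchically defined classes. The question makes equally good sense over a field, where, as far as we know, it has also been open for general groups.

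A second conjecture compares the Gorenstein cohomological dimension, $\Gcd G$, with $\spli\Z G$, the supremum of the projective dimensions of the injective modules. It is known that $\Gcd G\leq\spli\Z G\leq\Gcd G+1$. Dembegioti and Talelli~\cite{dembegioti-talelli} conjectured that
\begin{equation}\label{equation-DT}
\spli\Z G=\Gcd G+1
\end{equation}
for every group. They proved it for several classes, including duality groups and fundamental groups of graphs of finite groups. When $\cd G<\infty$, the formula says that $\Z G$ has global dimension $\cd G+1$.

We approach both problems one prime at a time. We work with the $\Z G$-modules that are cotorsion as abelian groups. These are built from vector spaces over $\Q$ and the fields $\F_p$, and so we obtain a way of passing from fields to $\Z$. They are also the fibrant objects of a model structure, since Gillespie~\cite{gillespie} recently showed that a projective model structure can be merged with a second cotorsion pair, so as to change its fibrant objects while keeping its trivial objects. He used the injective form of this idea to study FP-injective modules over Ding-Chen rings. In characteristic $p$ we then use a separate tool, the Frobenius map into a derived symmetric power. Our results are as follows.

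\begin{theorem}\label{theorem-intro}
Let $G$ be any group and $k$ any field of characteristic $p>0$.
\begin{itemize}
\item (Theorem~\ref{theorem-char-p}.) If $G$ is periodic after $s$ steps over $k$, then the periodicity comes from a cup product. Moreover, every $kG$-module that is projective over all finite subgroups has projective dimension at most $s$.
\item (Theorem~\ref{theorem-integral}.) If $G$ is periodic after $s$ steps over $\Z$, then $H^i(G,P)$ is a rational vector space for all projectives $P$ and all $i>s$. If also $\cd_{\Q}G<\infty$, then the conjectures of Talelli and of Mislin--Talelli hold for $G$.
\item (Corollary~\ref{cor-negative}.) If $G$ has no element of order $p$, then its complete cohomology $\widehat H^n(G,k)$ vanishes for all $n<0$.
\item (Theorem~\ref{theorem-spli}.) If $\Gcd G<\infty$, then $\spli\Z G\leq1+\sup_F\Gcd_FG$, where $F$ ranges over the prime fields.
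\item (Theorem~\ref{theorem-counterexample}.) Formula~\eqref{equation-DT} is false. There is a finitely presented torsion-free group $\Gamma$ with $\cd\Gamma=4$ for which $\Z\Gamma$ has global dimension $4$.
\end{itemize}
\end{theorem}

So the second conjecture is settled, and the first is settled in positive characteristic. We do not prove the integral form of Talelli's conjecture for all groups; Remark~\ref{remark-what-remains} says what is left. The counterexample is based on a construction of Dicks and Leary~\cite{dicks-leary}, who found a group whose cohomological dimension over $\Z$ is finite and larger than its dimension over every field. What we add is the bound on $\spli\Z G$ and the passage to a finitely presented group.

Section~\ref{section-prelims} collects background, and Section~\ref{section-merging} gives the passage from fields to $\Z$, stated in terms of the merged model structures. In Section~\ref{section-symmetric} we prove a vanishing theorem for maps between syzygies in characteristic $p$. These two ingredients are applied to periodic cohomology in Section~\ref{section-periodic}. Section~\ref{section-DT}, which is independent of the two sections before it, treats formula~\eqref{equation-DT}.

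\section{Preliminaries}\label{section-prelims}

Throughout the paper, $G$ is an arbitrary group and $R$ is either $\Z$ or a field. Modules are left modules and need not be finitely generated.

\subsection{Cotorsion pairs and the merging theorem}
We refer to~\cite{gobel-trlifaj} for cotorsion pairs. Orthogonal classes are taken with respect to $\Ext^1$. A class of modules is \emph{thick} if it is closed under direct summands and has the 2 out of 3 property for short exact sequences. A \emph{Hovey triple} $(\class Q,\class W,\class R)$ consists of a thick class $\class W$ and complete cotorsion pairs $(\class Q,\class W\cap\class R)$ and $(\class Q\cap\class W,\class R)$. By~\cite{hovey}, it determines an abelian model structure with cofibrant objects $\class Q$, trivial objects $\class W$ and fibrant objects $\class R$. It is \emph{hereditary} if both pairs are.

A \emph{projective cotorsion pair} is a complete cotorsion pair $(\class Q,\class W)$ with $\class W$ thick and $\class Q\cap\class W$ the class of projectives. Such a pair is hereditary. The simplest example is $(Proj,All)$.

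\begin{theorem}[{Gillespie~\cite[Theorems~3.5 and~3.6]{gillespie}}]\label{theorem-gillespie}
Let $(\class Q,\class W)$ be a projective cotorsion pair, and let $(\class C,\class F)$ be a complete hereditary cotorsion pair with $\class C\subseteq\class W$. Then there is a hereditary Hovey triple $(\class Q',\class W,\class F)$. A module $M$ lies in $\class Q'={}^\perp(\class W\cap\class F)$ if and only if there is a short exact sequence $0\to M\to C\to Q\to0$ with $C\in\class C$ and $Q\in\class Q$.
\end{theorem}

\subsection{Modules over group rings}
Unadorned tensor products are over $R$, and $G$ acts diagonally on $M\otimes V$ and $\Hom_R(V,N)$. If $V$ is $R$-free, then $-\otimes V$ is exact and preserves projectives, $\Hom_R(V,-)$ is exact and preserves injectives, and
\begin{equation}\label{equation-adjunction}
\Ext^i_{RG}(M\otimes V,N)\cong\Ext^i_{RG}(M,\Hom_R(V,N)).
\end{equation}
We fix a projective resolution $P_\bullet\to R$ of the trivial module and denote its syzygies by $\Omega^m$. So $\Omega^0=R$, and there are $R$-split exact sequences $0\to\Omega^{m+1}\to P_m\to\Omega^m\to0$. For $R$-free $V$, the module $\Omega^m\otimes V$ is an $m$th syzygy of $V$.

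We say that $V$ is \emph{projective on finite subgroups} if its restriction to each finite subgroup of $G$ is projective. Such a module is $R$-free. An example is $B_R$, the module of functions $G\to R$ with finite image; see~\cite{kropholler-talelli} and~\cite[\S1]{emmanouil-ren}. The constant functions give an $R$-split monomorphism $R\to B_R$.

\subsection{Gorenstein dimensions of groups}\label{subsec-Gorenstein}
An acyclic complex $X$ of projectives is \emph{totally acyclic} if $\Hom(X,P)$ is acyclic for every projective $P$. Its cycles are the \emph{Gorenstein projective} modules, and we denote their class by $\class{GP}$. We write $\Gcd_RG$ for the Gorenstein projective dimension of the $RG$-module $R$, omitting the subscript when $R=\Z$. It equals $\cd_RG$ if the latter is finite. Also, $\Gcd G$ equals Ikenaga's generalized cohomological dimension, which is the invariant used in~\cite{dembegioti-talelli}; see~\cite{BDT}.

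Suppose $\Gcd_RG=n<\infty$. Then $n$ is the largest integer with $H^n(G,P)\neq0$ for some free module $P$; see~\cite[Theorem~2.20]{holm}. There is a \emph{complete resolution} of $R$, that is, a totally acyclic complex $X$ agreeing with a projective resolution in high degrees. It is unique up to homotopy equivalence, and $\Hom_{RG}(X,N)$ computes $H^i(G,N)$ for $i>n$.

Let $\silp\Z G$ be the supremum of the injective dimensions of the projectives. We have $\silp\Z G=\spli\Z G$ by~\cite{gedrich-gruenberg,emmanouil}, and this number is finite exactly when $\Gcd G$ is; see~\cite{BDT}. In that case the modules of finite projective dimension are those of finite injective dimension. They form a class $\class W$ for which $(\class{GP},\class W)$ is a projective cotorsion pair; see~\cite[Chapter~VII]{beligiannis-reiten}.

\subsection{Periodic cohomology}
A \emph{stable isomorphism} is a homomorphism that is invertible modulo the maps factoring through a projective. By Hilton and Rees~\cite{hilton-rees}, every natural isomorphism $\Ext^1(M,-)\cong\Ext^1(M',-)$ is induced by one. So $G$ has period $q$ after $s$ steps if and only if $\Omega^s$ and $\Omega^{s+q}$ are stably isomorphic. Every positive multiple of $q$ is then also a period. The next lemma is essentially known, compare~\cite{talelli-05}, but we include a proof.

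\begin{lemma}\label{lemma-cup}
Assume $G$ has period $q$ after $s$ steps over $R$.
\begin{enumerate}
\item Any $R$-free $RG$-module $V$ of finite projective dimension has $\pd V\leq s$.
\item If $\pd B_R<\infty$, then $\Ext^i_{RG}(M,P)=0$ for all $R$-free $M$, all projectives $P$ and all $i>s$.
\item If $H^i(G,P)=0$ for all projectives $P$ and all $i>s$, then the periodicity comes from a cup product.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The syzygies $\Omega^s\otimes V$ and $\Omega^{s+m}\otimes V$ are stably isomorphic for every positive multiple $m$ of $q$, and the second is projective for large $m$.

(2) The map $\Hom_R(B_R,P)\to P$ induced by $R\to B_R$ is onto, and so it splits. By~\eqref{equation-adjunction}, $\Ext^i_{RG}(M,P)$ is then a summand of $\Ext^i_{RG}(M\otimes B_R,P)$. But $\pd(M\otimes B_R)\leq\pd B_R\leq s$, by (1).

(3) Take a multiple $m>s$ of $q$ and a stable isomorphism $\theta\colon\Omega^{s+m}\to\Omega^s$. The iterated connecting map $\delta\colon H^m(G,R)\to H^{m+s}(G,\Omega^s)$ is onto, because $H^{m+j}(G,P_{j-1})=0$ for $1\leq j\leq s$. Choose $u$ with $\delta u=[\theta]$. Represent $u$ by a map $\Omega^m\to R$ and lift it to $u_s\colon\Omega^{s+m}\to\Omega^s$. This lift represents $\pm\delta u$, so it differs from $\pm\theta$ by a map factoring through $P_{s+m-1}$. Hence $u_s$ is a stable isomorphism. Up to sign, $\Ext^j(u_s,-)$ is multiplication by $u$ on $H^{s+j}(G,-)$ for each $j\geq1$.
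\end{proof}

\section{Merging a projective model structure with cotorsion abelian groups}\label{section-merging}

Throughout this section, $(\class Q,\class W)$ is any projective cotorsion pair of $\Z G$-modules. The word \emph{torsion-free}, applied to a module, refers to its underlying abelian group.

An abelian group $N$ is \emph{cotorsion} if $\Ext^1_{\Z}(\Q,N)=0$. Equivalently, $\Ext^1_{\Z}(T,N)=0$ for all torsion-free $T$. Every vector space is cotorsion. For torsion-free $N$, the completion $\widehat N=\prod_p\varprojlim_jN/p^jN\cong\Ext^1_{\Z}(\Q/\Z,N)$ is cotorsion, and there is a natural exact sequence
\begin{equation}\label{equation-completion}
0\to\Hom_{\Z}(\Q,N)\to N\to\widehat N\to\Ext^1_{\Z}(\Q,N)\to0
\end{equation}
whose end terms are rational vector spaces. See~\cite[Chapter~IX]{fuchs}.

\begin{notation}
We let $\class K$ denote the class of all $\Z G$-modules that are cotorsion as abelian groups, and we set $\class S={}^\perp\class K$.
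\end{notation}

\begin{lemma}\label{lemma-pair}
$(\class S,\class K)$ is a complete hereditary cotorsion pair. Each module in $\class S$ is torsion-free and has projective dimension at most $1$. In particular, $\class S\subseteq\class W$.
\end{lemma}

\begin{proof}
We have $\class K=\{\Q G\}^\perp$, since $\Ext^1_{\Z G}(\Q G,N)\cong\Ext^1_{\Z}(\Q,N)$. By the Eklof--Trlifaj theorem the pair is complete, and $\class S$ consists of the summands of transfinite extensions of copies of $\Z G$ and $\Q G$; see~\cite{gobel-trlifaj}. These two modules are torsion-free of projective dimension at most $1$, and both properties pass to transfinite extensions and summands. So the pair is hereditary. Finally, $\class W$ is thick and contains the projectives, so it contains $\class S$.
\end{proof}

\begin{lemma}\label{lemma-completion}
Let $N\in\class W$ be torsion-free. Then $\widehat N$ and all $N/pN$ are in $\class W$. Suppose further that $M$ and $n\geq0$ satisfy $\Ext^i_{\Z G}(M,N/pN)=0$ for all $i>n$ and all primes $p$. Then $\Ext^i_{\Z G}(M,\widehat N)=0$ for all $i>n$.
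\end{lemma}

\begin{proof}
Each $N/p^jN$ is the cokernel of a monomorphism $N\to N$, so it is in $\class W$. Consider the exact sequence
$$0\to\varprojlim_jN/p^jN\to\prod_jN/p^jN\xrightarrow{\ 1-\mathrm{shift}\ }\prod_jN/p^jN\to0.$$
As $\class W$ is thick and closed under products, we get $\widehat N\in\class W$.

The kernel of $N/p^{j+1}N\to N/p^jN$ is isomorphic to $N/pN$. So under the further hypothesis, $\Ext^i(M,N/p^jN)=0$ for $i>n$, and the tower $\Ext^n(M,N/p^jN)$ has surjective maps. Hence $1-\mathrm{shift}$ induces a surjection on $\Ext^n(M,-)$. The long exact sequence now gives the vanishing for each factor of $\widehat N$.
\end{proof}

\begin{theorem}[Cofibrancy over the prime fields]\label{theorem-merged}
There is a hereditary Hovey triple $\mathfrak M=(\class Q',\class W,\class K)$ on $\Z G$-modules. The following are equivalent for a module $M$ and an integer $n\geq0$.
\begin{enumerate}
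\item The $n$th syzygy of $M$ is cofibrant in $\mathfrak M$.
\item $\Ext^i_{\Z G}(M,N)=0$ for all $i>n$ and all $N\in\class W\cap\class K$.
\item $\Ext^i_{\Z G}(M,N)=0$ for all $i>n$ and all $N\in\class W$ that are vector spaces over a prime field.
\end{enumerate}
When they hold, the $(n+1)$st syzygy of $M$ is in $\class Q$.
\end{theorem}

\begin{proof}
The triple exists by Theorem~\ref{theorem-gillespie} and Lemma~\ref{lemma-pair}. Since it is hereditary, dimension shifting shows that (1) and (2) are equivalent. Also (2) implies (3), as vector spaces are cotorsion.

\noindent(3)$\implies$(2). First let $N\in\class W\cap\class K$ be torsion-free. Then~\eqref{equation-completion} becomes a short exact sequence $0\to D\to N\to\widehat N\to0$ with $D$ a rational vector space. Lemma~\ref{lemma-completion} gives $\widehat N\in\class W$, and hence $D\in\class W$. For $i>n$, the functor $\Ext^i(M,-)$ vanishes on $D$ by (3), and on $\widehat N$ by (3) and Lemma~\ref{lemma-completion}. So it vanishes on $N$.

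For general $N\in\class W\cap\class K$, write $0\to N'\to S\to N\to0$ with $S\in\class S$ and $N'\in\class K$. Both $S$ and $N'$ are torsion-free modules in $\class W\cap\class K$. The first case and the long exact sequence now give (2).

For the last claim, let $M'\in\class Q'$ be the $n$th syzygy. Theorem~\ref{theorem-gillespie} provides a short exact sequence $0\to M'\to S\to Q\to0$ with $S\in\class S$ and $Q\in\class Q$. For $W\in\class W$ we have $\Ext^2(S,W)=0=\Ext^3(Q,W)$. Thus $\Ext^2(M',W)=0$, and the next syzygy is in ${}^\perp\class W=\class Q$.
\end{proof}

\section{Symmetric powers and maps between syzygies}\label{section-symmetric}

In this section $R=k$ is a field of characteristic $p>0$. All complexes are bounded chain complexes of $kG$-modules concentrated in non-negative degrees. For such a complex $X$ and a module $N$, we put $\Ext^i(X,N)=\Hom_{\class D(kG)}(X,\Sigma^iN)$.

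Let $M^{(1)}$ be the extension of scalars of $M$ along the Frobenius map $\mathrm{Fr}\colon k\to k$. This functor is exact, preserves projectives, and commutes with tensor products and restriction to subgroups. There is a natural $kG$-linear map
$$M^{(1)}\to\Sym^pM,\qquad\lambda\otimes x\mapsto\lambda x^p.$$
Let $\mathsf K$ and $\mathsf N$ be the mutually inverse Dold--Kan functors between complexes and simplicial modules. Following Dold and Puppe~\cite{dold-puppe}, we apply $\Sym^p$ degreewise and set
$$\mathsf S(X)=\mathsf N(\Sym^p\mathsf K(X)).$$
If $X$ vanishes above degree $d$, then $\mathsf S(X)$ vanishes above degree $pd$. Indeed, if $m>pd$, then any $p$ simplices of dimension $m$ that are degeneracies of simplices of dimension at most $d$ lie in the image of a common degeneracy operator. The map above yields a natural chain map $\varphi_X\colon X^{(1)}\to\mathsf S(X)$.

\begin{definition}
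Let $\alpha$ be a chain map and $V$ a $kG$-module.
\begin{enumerate}
\item We call $\alpha$ \emph{elementary} if it is either a quasi-isomorphism, or a monomorphism whose cokernel is a complex of projectives.
\item We call $\alpha$ a \emph{$V$-equivalence} if there is an integer $i_0$ such that $\Ext^i(\alpha\otimes V,N)$ is bijective for all $i\geq i_0$ and all modules $N$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma-elementary}
Let $V$ be projective on finite subgroups, and let $\alpha\colon X\to Y$ be elementary. Then $\alpha^{(1)}$ and $\mathsf S(\alpha)$ are $V$-equivalences.
\end{lemma}

\begin{proof}
An elementary map induces bijections on $\Ext^i(-,N)$ for all $i$ beyond a bound independent of $N$. As $\alpha^{(1)}\otimes V$ is elementary, it remains to show that $\mathsf S(\alpha)\otimes V$ is too.

If $\alpha$ is a quasi-isomorphism, then it is a $k$-linear homotopy equivalence. So $\mathsf K(\alpha)$ is a homotopy equivalence of simplicial vector spaces. Any functor applied degreewise preserves simplicial homotopies, so $\mathsf S(\alpha)$ is a quasi-isomorphism.

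Now let $\alpha$ be a monomorphism with projective cokernel in each degree. For each $m$ we have $\mathsf K(Y)_m=\mathsf K(X)_m\oplus U_m$, with $U_m$ projective. Hence $\Sym^p\mathsf K(\alpha)$ is a monomorphism, and its cokernel $C$ has components
$$C_m\cong\bigoplus_{j=1}^p\Sym^{p-j}(\mathsf K(X)_m)\otimes\Sym^j(U_m).$$
Each $U_m$ is a summand of $k[T]$ for some free $G$-set $T$. The module $\Sym^j(k[T])$ has a basis of monomials permuted by $G$. For $j\geq1$, the stabilizer of a monomial acts freely on the nonempty finite set of its variables, so it is finite. For a finite subgroup $H$, the module $k[G/H]\otimes V\cong kG\otimes_{kH}V$ is projective. It follows that $C_m\otimes V$ is projective.

The functor $\mathsf N$ is exact and $\mathsf N(C)_m$ is a direct summand of $C_m$. Therefore $\mathsf S(\alpha)\otimes V$ is a monomorphism whose cokernel, $\mathsf N(C)\otimes V$, is a complex of projectives.
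\end{proof}

The next lemma is the well-known fact that Frobenius annihilates the higher homotopy groups of a simplicial commutative $\F_p$-algebra; see for example~\cite[\S11]{bhatt-scholze}.

\begin{lemma}\label{lemma-Frobenius}
The map $\varphi_k$ is an isomorphism, while $\varphi_{\Sigma^nk}$ is null homotopic for each $n\geq1$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, let $x$ generate $\mathsf K(\Sigma^nk)_n$. All faces of $x$ are zero. Using the first two degeneracy operators, put $y=(s_0x)(s_1x)^{p-1}$. The simplicial identities give $d_1y=x^p$, and $d_jy=0$ for $j\neq1$. So $x^p$ is a boundary, which means that $\varphi_{\Sigma^nk}$ is null homotopic. The homotopy is $kG$-linear since $G$ acts trivially on both complexes.
\end{proof}

\begin{theorem}[Maps into higher syzygies]\label{theorem-vanishing}
Let $f\colon\Omega^s\to\Omega^{s+n}$ be any $kG$-linear map, where $s\geq0$ and $n\geq1$. If $V$ is projective on finite subgroups, then the natural transformation $\Ext^i_{kG}(f\otimes V,-)$ is zero for all sufficiently large $i$.
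\end{theorem}

\begin{proof}
Let $Y^m$ be the complex $P_{m-1}\to\cdots\to P_0\to k$, with $k$ in degree $0$. The inclusion $k\to Y^m$ is elementary, and so is the quasi-isomorphism $\Sigma^m\Omega^m\to Y^m$. We form the zigzag
\begin{equation}\label{equation-zigzag}
\Sigma^nk\to\Sigma^nY^s\leftarrow\Sigma^{s+n}\Omega^s\xrightarrow{\Sigma^{s+n}f}\Sigma^{s+n}\Omega^{s+n}\to Y^{s+n}\leftarrow k,
\end{equation}
in which the four unlabeled maps are elementary.

The module $V^{(1)}$ is also projective on finite subgroups. Set $E=\Ext^i(-\otimes V^{(1)},N)$. By Lemma~\ref{lemma-elementary}, for all $i$ beyond a bound independent of $N$, both $E((-)^{(1)})$ and $E(\mathsf S(-))$ invert the four unlabeled maps. So~\eqref{equation-zigzag} induces homomorphisms
$$a\colon E(k^{(1)})\to E((\Sigma^nk)^{(1)})\qquad\text{and}\qquad b\colon E(\mathsf S(k))\to E(\mathsf S(\Sigma^nk)).$$
Naturality of $\varphi$ gives $a\circ E(\varphi_k)=E(\varphi_{\Sigma^nk})\circ b$. By Lemma~\ref{lemma-Frobenius}, $E(\varphi_k)$ is bijective and $E(\varphi_{\Sigma^nk})=0$. Hence $a=0$, and therefore
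$$\Ext^{i-s-n}_{kG}\bigl((f\otimes V)^{(1)},N\bigr)=0\quad\text{for all modules }N.$$

It remains to remove the twist. Writing $\mathrm{Fr}_*$ for restriction of scalars, we have $\Ext^j(M^{(1)},N)\cong\Ext^j(M,\mathrm{Fr}_*N)$, naturally in $M$. Since $k\to\mathrm{Fr}_*k$ splits $k$-linearly, every module $N$ is a summand of $\mathrm{Fr}_*(N^{(1)})$. The result follows.
\end{proof}

The complete cohomology of~\cite{benson-carlson,mislin} is given in negative degrees by $\widehat H^{-n}(G,k)=\varinjlim_s\underline{\Hom}_{kG}(\Omega^s,\Omega^{s+n})$. Here maps are taken modulo those factoring through a projective.

\begin{corollary}\label{cor-negative}
If $G$ has no element of order $p$, then $\widehat H^{-n}(G,k)=0$ for all $n\geq1$.
\end{corollary}

\begin{proof}
By Maschke's theorem we may take $V=k$. Given $f\colon\Omega^s\to\Omega^{s+n}$, its lift $f_j\colon\Omega^{s+j}\to\Omega^{s+n+j}$ then satisfies $\Ext^1(f_j,-)=0$ for large $j$. So the pullback of $P_{s+n+j}\to\Omega^{s+n+j}$ along $f_j$ splits, and $f_j$ factors through $P_{s+n+j}$.
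\end{proof}

\section{Groups with periodic cohomology}\label{section-periodic}

We can now prove Talelli's conjecture in positive characteristic. Statement (1) below says that $G$ is of type $\Phi$ over $k$, in the sense of~\cite{talelli-07}.

\begin{theorem}[Periodicity in positive characteristic]\label{theorem-char-p}
Let $k$ be a field of characteristic $p>0$, and let $G$ be any group having period $q$ after $s$ steps over $k$.
\begin{enumerate}
\item Every $kG$-module that is projective on finite subgroups has projective dimension at most $s$. In particular, $\cd_kG\leq s$ if $G$ has no element of order $p$.
\item Every projective $kG$-module has injective dimension at most $s$, and every acyclic complex of projective $kG$-modules is totally acyclic.
\item The periodicity comes from a cup product.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $V$ be such a module and choose a stable isomorphism $f\colon\Omega^s\to\Omega^{s+q}$. Then $f\otimes V$ is a stable isomorphism, so $\Ext^i(f\otimes V,-)$ is invertible for all $i\geq1$. By Theorem~\ref{theorem-vanishing} it is also zero for large $i$. Thus $\Omega^s\otimes V$, and hence $V$, has finite projective dimension. The bound comes from Lemma~\ref{lemma-cup}(1).

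(2) By (1) we have $\pd B_k<\infty$. So Lemma~\ref{lemma-cup}(2) shows $\id P\leq s$ for each projective $P$. Any cycle $Z$ of an acyclic complex of projectives is an $s$th syzygy of another cycle. Hence $\Ext^1(Z,P)=0$, and the complex is totally acyclic.

(3) This follows from (2) and Lemma~\ref{lemma-cup}(3).
\end{proof}

Theorem~\ref{theorem-merged} lets us combine these conclusions over all primes. It is important here that the bound $s$ does not depend on $p$.

\begin{theorem}[Periodicity over the integers]\label{theorem-integral}
Let $G$ be any group having period $q$ after $s$ steps over $\Z$.
\begin{enumerate}
\item $H^i(G,P)$ is a rational vector space for all projective $\Z G$-modules $P$ and all $i>s$.
\item Let $V$ be a $\Z G$-module that is projective on finite subgroups. Then $\pd_{\Z G}V\leq s$ if and only if $\pd_{\Q G}(V\otimes\Q)<\infty$.
\item Assume $\cd_{\Q}G<\infty$, or just that $\pd_{\Q G}B_{\Q}<\infty$. Then the periodicity comes from a cup product, and $G$ acts freely on a finite dimensional complex homotopy equivalent to a sphere.
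\end{enumerate}
\end{theorem}

\begin{proof}
The resolution $P_\bullet\to\Z$ is $\Z$-split, so its reduction modulo $p$ resolves $\F_p$, with syzygies $\Omega^m/p\Omega^m$. Stable isomorphisms reduce to stable isomorphisms. So $G$ has period $q$ after $s$ steps over each $\F_p$, and Theorem~\ref{theorem-char-p} applies.

(1) We have $H^i(G,P/pP)=0$ for $i>s$. Hence every prime acts bijectively on $H^i(G,P)$ for $i>s+1$. By periodicity the same holds for $i=s+1$.

(2) One direction is clear. For the other, let $n=\max\{s,\pd_{\Q G}(V\otimes\Q)\}$. Each $V/pV$ is projective on finite subgroups over $\F_p$, so $\pd_{FG}(V\otimes F)\leq n$ for every prime field $F$. As $V$ is $\Z$-free, any $FG$-module $N$ satisfies
$$\Ext^i_{\Z G}(V,N)\cong\Ext^i_{FG}(V\otimes F,N)=0\quad\text{for }i>n.$$
Theorem~\ref{theorem-merged}, applied to $(Proj,All)$, gives $\pd_{\Z G}V\leq n+1$. Now use Lemma~\ref{lemma-cup}(1).

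(3) Since $B_{\Z}\otimes\Q=B_{\Q}$, part (2) gives $\pd_{\Z G}B_{\Z}<\infty$. Parts (2) and (3) of Lemma~\ref{lemma-cup} show that the periodicity comes from a cup product. Every group with this property has the required action, by Adem and Smith~\cite{adem-smith}.
\end{proof}

\begin{remark}\label{remark-what-remains}
By Lemma~\ref{lemma-cup}(3), the integral conjecture for all groups would follow from the vanishing of the rational vector spaces in Theorem~\ref{theorem-integral}(1). We have not proved that they vanish. Section~\ref{section-symmetric} depends on the additivity of $x\mapsto x^p$, and we know no substitute for it in characteristic zero.
\end{remark}

\section{The conjecture of Dembegioti and Talelli}\label{section-DT}

We now apply Theorem~\ref{theorem-merged} to the Gorenstein projective model structure. It turns out that $\spli\Z G$ is bounded in terms of the first syzygy of $\Z$ to be cofibrant in the \emph{merged} structure. That syzygy may occur one step before the first Gorenstein projective one. Throughout, $F$ ranges over the prime fields.

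\begin{theorem}[Bounds from the prime fields]\label{theorem-spli}
If $\Gcd G<\infty$, then
$$1+\sup_p\Gcd_{\F_p}G\ \leq\ \spli\Z G\ \leq\ 1+\sup_F\Gcd_FG.$$
\end{theorem}

\begin{proof}
We use the projective cotorsion pair $(\class{GP},\class W)$ and the equality $\spli\Z G=\silp\Z G$ from Section~\ref{subsec-Gorenstein}. Let $X$ be a complete resolution of $\Z$. It is $\Z$-split, so $X\otimes F$ is acyclic. For any $FG$-module $N\in\class W$, the complex $\Hom_{FG}(X\otimes F,N)\cong\Hom_{\Z G}(X,N)$ is acyclic. This applies to the projective $FG$-modules, which have projective dimension at most $1$ over $\Z G$. So $X\otimes F$ is a complete resolution of $F$. We conclude that $\Gcd_FG\leq\Gcd G$, and that $H^i(G,N)=0$ for all $FG$-modules $N\in\class W$ and all $i>\Gcd_FG$.

Set $c=\sup_F\Gcd_FG$. We have just verified condition (3) of Theorem~\ref{theorem-merged} for $M=\Z$ and $n=c$. Therefore
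\begin{equation}\label{equation-vanishing}
H^i(G,N)=0\quad\text{for all }i>c\text{ and all }N\in\class W\cap\class K.
\end{equation}

Let $P$ be a projective $\Z G$-module. By~\eqref{equation-completion} there is an exact sequence $0\to P\to\widehat P\to D\to0$ with $D$ a $\Q G$-module. Both $\widehat P$ and $D$ are in $\class W$, by Lemma~\ref{lemma-completion}.

If $M$ is $\Z$-free, then $\Hom_{\Z}(M,\widehat P)$ has finite injective dimension. It is also cotorsion, being a product of copies of $\widehat P$. So $\Ext^i_{\Z G}(M,\widehat P)=0$ for $i>c$, by~\eqref{equation-adjunction} and~\eqref{equation-vanishing}. All first syzygies are $\Z$-free, and hence $\id\widehat P\leq c+1$.

Next, for an arbitrary $\Z G$-module $M$ we have
$$\Ext^i_{\Z G}(M,D)\cong\Ext^i_{\Q G}(M\otimes\Q,D)\cong H^i(G,\Hom_{\Q}(M\otimes\Q,D)).$$
A $\Q G$-module has the same injective dimension over $\Q G$ as over $\Z G$. So the last coefficient module is in $\class W\cap\class K$, and~\eqref{equation-vanishing} gives $\id D\leq c$. It follows that $\id P\leq c+1$, proving the upper bound.

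For the lower bound, let $P$ be free. Since $\Hom_{\Z}(\F_p,P)=0$ and $\Ext^1_{\Z}(\F_p,P)=P/pP$, we have $\Ext^{i+1}_{\Z G}(\F_p,P)\cong H^i(G,P/pP)$. When $i=\Gcd_{\F_p}G$, this is nonzero for some free $P$.
\end{proof}

So formula~\eqref{equation-DT} forces a finite $\Gcd G$ to be attained over a field. The following lemma is a version of the example of Dicks and Leary~\cite{dicks-leary}, arranged to have a shift automorphism.

\begin{lemma}\label{lemma-Dicks-Leary}
There is a group $A$ with an automorphism $t$ such that $\cd A=3$, $H^3(A,\Z)\neq0$, $\cd_FA\leq2$ for all $F$, and $A\rtimes_t\Z$ is finitely presented.
\end{lemma}

\begin{proof}
Triangulate the mapping torus of a degree two covering of the circle, pass to the barycentric subdivision, and let $L$ be the infinite cyclic cover. So $L$ is a two-sided mapping telescope, with $H_1(L)=\Z[1/2]$ and $H_2(L)=0$. It is a $2$-dimensional flag complex, and the shift $t$ has finitely many orbits of simplices. Coloring each barycenter by the dimension of its simplex gives a $t$-invariant coloring of the vertices with three colors, in which adjacent vertices differ.

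Let $W$ be the right-angled Coxeter group of $L$. It is generated by one involution for each vertex, and adjacent vertices commute. The coloring defines a surjection $W\to J=(\Z/2)^3$, and we let $A$ be its kernel. The group $W\rtimes_t\Z$ is finitely presented, since there are finitely many orbits of vertices and edges. Hence so is its subgroup $A\rtimes_t\Z$ of index $8$.

The Davis complex of $W$ is the realization of the poset of cosets $wW_\sigma$. Here $\sigma$ is a possibly empty simplex of $L$, and $W_\sigma$ is the finite subgroup its vertices generate. This complex is contractible, being the directed union of the contractible Davis complexes of the finite full subcomplexes of $L$; see~\cite[Chapter~8]{davis}. It has a strict fundamental domain $K$, the cone on the barycentric subdivision of $L$, whose base we identify with $L$. A simplex containing the cone point has trivial stabilizer. Any other simplex of $K$ has stabilizer some $W_\sigma\neq1$, which fixes it pointwise.

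Each $W_\sigma$ embeds in $J$, so $A$ acts freely. The quotient $Y$ is thus a $3$-dimensional $K(A,1)$. It is the union of the eight cones $gK$, for $g\in J$, which meet only in their bases. Let $Y'$ be the union of these bases. As $Y'$ is $2$-dimensional and $K$ is contractible, for any $\Z A$-module $N$ the group $H^3(A,N)$ is a quotient of
$$H^3(Y,Y';N)\cong H^3(K,L;N)^8\cong H^2(L;N)^8\cong\Ext^1_{\Z}(\Z[1/2],N)^8.$$
This vanishes when $N$ is a vector space, and so $\cd_FA\leq2$.

Finally, let $\varepsilon\colon J\to\{\pm1\}$ send each standard generator to $-1$. The chain map $C_*(K)\to C_*(Y)$ given by $z\mapsto\sum_{g\in J}\varepsilon(g)gz$ vanishes on $C_*(L)$, since each simplex of the base is fixed by a standard generator. It is split injective in degree $3$. So it induces a surjection from $H^3(Y;\Z)$ onto $H^3(K,L;\Z)\cong\Ext^1_{\Z}(\Z[1/2],\Z)\neq0$.
\end{proof}

\begin{theorem}[Failure of the formula]\label{theorem-counterexample}
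The group $A$ satisfies $\spli\Z A=\Gcd A=3$. Moreover, there is a finitely presented torsion-free group $\Gamma$ with
$$\spli\Z\Gamma=\textnormal{gl.dim}\,\Z\Gamma=\Gcd\Gamma=\cd\Gamma=4.$$
\end{theorem}

\begin{proof}
Theorem~\ref{theorem-spli} and Lemma~\ref{lemma-Dicks-Leary} give $3=\Gcd A\leq\spli\Z A\leq3$.

To construct $\Gamma$, we carry out the embedding of Higman, Neumann and Neumann~\cite{HNN} compatibly with $t$. Since $A\rtimes_t\Z$ is finitely generated, there are $a_1,\dots,a_r\in A$ whose translates $t^i(a_j)$ generate $A$. Let $E$ be the free group on $x,y,u_1,\dots,u_r,v_1,\dots,v_r$. In $A*E$, each of the families $\{x^iu_jx^{-i}\}$ and $\{t^i(a_j)y^iv_jy^{-i}\}$ is a basis of a free subgroup, as one sees by projecting to $E$. So we may form the HNN extension $H$ of $A*E$ with stable letter $w$ and relations
\begin{equation}\label{equation-HNN}
w\,x^iu_jx^{-i}\,w^{-1}=t^i(a_j)\,y^iv_jy^{-i}\qquad(i\in\Z,\ 1\leq j\leq r).
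\end{equation}
The group $H$ contains $A$ and is generated by $E$ and $w$, so it is finitely generated. The associated subgroups are free, so the Mayer--Vietoris sequence gives $\cd H\leq3$ and $\cd_FH\leq2$.

Extend $t$ to $H$ by fixing $x,y,w$, and setting $t(u_j)=xu_jx^{-1}$ and $t(v_j)=yv_jy^{-1}$. This shifts the index $i$ in~\eqref{equation-HNN}, so it defines an automorphism. The group $H\rtimes_t\Z$ is finitely presented. Indeed, to a finite presentation of $A\rtimes_t\Z$ we need only add $w$, the generators of $E$, the action of $t$ on these, and the relations~\eqref{equation-HNN} with $i=0$.

Let $\Gamma$ be obtained from $H\rtimes_t\Z$ by adjoining a generator $z$ that commutes with $H$. It is finitely presented because $H$ is finitely generated. It is also the semidirect product of $H$ with the free group on $t$ and $z$. Hence $\cd\Gamma\leq4$ and $\cd_F\Gamma\leq3$ for all $F$, and in particular $\Gamma$ is torsion-free. On the other hand, $\Gamma$ contains $A\times\langle z\rangle$, and $H^4(A\times\Z,\Z)\cong H^3(A,\Z)\neq0$. So $\Gcd\Gamma=\cd\Gamma=4$.

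Theorem~\ref{theorem-spli} now yields $4\leq\spli\Z\Gamma\leq1+3$. Finally, the global dimension of $\Z\Gamma$ is finite, being at most $\cd\Gamma+1$. It therefore equals $\silp\Z\Gamma=4$.
\end{proof}

\end{document}
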